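\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\crs}{\mathrm{cr}}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{$(\alph{enumi})$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Gap Between Genus and $\bZ_2$-Genus]
{The Hamming Code and the Gap Between\\[5pt] the Genus and the $\bZ_2$-Genus of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\bZ_2$-genus of a graph is the least genus of an orientable surface on which the graph can be drawn so that any two non-adjacent edges cross an even number of times. Fulek and Kyn\v{c}l showed that the genus can be $5/4$ times the $\bZ_2$-genus.

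We use the extended Hamming code to construct graphs of genus $7k$ and $\bZ_2$-genus at most $3k+2$. We show that $7/3$ is the exact supremum of the ratio for graphs whose vertices of degree at least four are independent and do not separate. We also prove that the $\bZ_2$-genus is additive, up to an error of one, when two graphs are glued at two vertices. This answers a question of Schaefer and \v{S}tefankovi\v{c}.
\end{abstract}

\maketitle

\section{introduction and statement of main results}

In 1934 H.~Hanani \cite{h} proved, in effect, that a graph is planar if it has a plane drawing in which any two non-adjacent edges cross an even number of times. In 1970 W.~Tutte \cite{tu} made this the basis of an algebraic theory of crossings. Such drawings are now called \textit{independently even}. The theorem was extended to the projective plane by Pelsmajer, Schaefer, and Stasi \cite{pss}, and to the torus by Fulek, Pelsmajer, and Schaefer \cite{fps}. In 2019 Fulek and Kyn\v{c}l \cite{fk1} showed that it fails on the orientable surface of genus four.

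In this paper we measure the size of this failure. An embedding of a graph is given by a pairing, at each vertex, of the sides of the edges which meet there. We show that an independently even drawing is obtained by putting a self-dual binary code in the place of each pairing, and that Euler's formula continues to hold.

Let $\g(G)$ be the genus of a graph $G$. The \textit{$\bZ_2$-genus}, $\g_0(G)$, is the least genus of a closed orientable surface on which $G$ has an independently even drawing. If we allow all closed surfaces and measure them by their Euler genus, $2-\chi$, we get the \textit{Euler $\bZ_2$-genus}, $\eg_0(G)$. Clearly $\g_0(G)\leq \g(G)$, and by a theorem of Cairns and Nikolayevsky \cite{cn} there is equality when all degrees are at most three.

Schaefer and \v{S}tefankovi\v{c} \cite{ss} asked for a bound on $\g$ in terms of $\g_0$ (see also \cite{fk3}), and the question of how large the gap can be was raised again in \cite{fps}. To our knowledge the best published examples are those of \cite{fk1}, which have $\g=5k$ and $\g_0\leq 4k$. In Theorem \ref{thm:examples} we construct, for each $k\geq1$, a graph $G_k$ with
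\begin{equation}\label{eq:examples}
\g(G_k)=7k \qquad\text{and}\qquad \g_0(G_k)\leq 3k+2 .
\end{equation}
Already $G_1$ has ratio at least $7/5$. For $k\geq5$ the genus is more than twice the $\bZ_2$-genus.

The same constant appears in an upper bound. Let $U$ be the set of vertices of degree at least four in a connected graph $G$. Let $c(G)$ be the number of components of $G-U$ plus the number of edges with both ends in $U$. In Theorem \ref{thm:upper} we show that
\begin{equation}\label{eq:upper}
\g(G)\leq \tfrac73\,\g_0(G)+\tfrac23\,(c(G)-1).
\end{equation}
We have $c(G_k)=1$. So among graphs with $c(G)=1$, the best constant $C$ in $\g\leq C\g_0$ is exactly $7/3$. We do not know whether the last term of (\ref{eq:upper}) can be dropped, and so we do not determine the best constant for all graphs.

Our last result settles another question from \cite{ss}. We say that $G$ is a \textit{$2$-amalgamation} of its subgraphs $H_1$ and $H_2$ if $G=H_1\cup H_2$ and $H_1$ and $H_2$ have exactly two vertices in common. Stahl \cite{st} and Decker, Glover, and Huneke \cite{dgh} showed that the genus is then additive up to an error of one. Schaefer and \v{S}tefankovi\v{c} asked whether this is also true of $\g_0$. Fulek and Kyn\v{c}l \cite[Thm.~2]{fk2} obtained the error $l+1$, where $l$ is the number of components left when the two vertices are deleted, an edge between them counting as a component. In Theorem \ref{thm:amalgamation} we show that
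\begin{equation}\label{eq:amalgamation}
|\g_0(G)-\g_0(H_1)-\g_0(H_2)|\leq 1
\end{equation}
and
\begin{equation}\label{eq:euler_amalgamation}
0\leq \eg_0(G)-\eg_0(H_1)-\eg_0(H_2)\leq 2 .
\end{equation}
The bounds in (\ref{eq:euler_amalgamation}) are those known for the Euler genus from the work of Miller \cite{mi}. The lower bound in \cite{fk2} was $-(2l-1)$.

Let us record the earlier ideas that we use. The description of genus by a rank over $\bZ_2$ goes back to Mohar \cite{mo}, and we rely on the version for $\g_0$ in \cite{fk2}. Replacing pairings by isotropic subspaces is in the spirit of Bouchet's isotropic systems \cite{b}, and codes defined by local codes on a graph are due to Tanner \cite{ta}. As in \cite{fk1}, we use a large planar grid to make part of an embedding rigid. The fact that an orientation can prevent short faces from closing is behind Archdeacon's examples of non-additivity \cite{a}. Lemma \ref{lemma:staircase} is a symmetric version of the formula for the minimal rank of a triangular partial matrix; see Kaashoek and Woerdeman \cite{kw}.

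\subsection*{Outline of the Paper}
Section \ref{sec:notation} collects what we need about codes, rotation systems, and ranks. In Section \ref{sec:codes} we express $\g_0$ through systems of codes. The graphs $G_k$ are constructed in Section \ref{sec:examples}, and inequality (\ref{eq:upper}) is proved in Section \ref{sec:upper}. Section \ref{sec:amalgamation} treats amalgamations and depends only on Section \ref{sec:notation}.

\section{notation and preliminaries}\label{sec:notation}

All vector spaces are over the field $\bF$ with two elements. We identify a subset of a finite set $X$ with a vector in $\bF^X$. We write $|x|$ for the cardinality of $x$, $x\cdot y$ for $|x\cap y|$ modulo $2$, and $\one$ for $X$ itself. A bilinear form $B$ is \textit{alternating} if $B(x,x)=0$ for all $x$. Such a form is symmetric.

A subspace $C\subseteq\bF^X$ is a \textit{self-dual code} if $C=C^\perp$. Then $\dim C=|X|/2$, every word of $C$ has even cardinality, and $\one\in C$. For $Y\subseteq X$ let $C[Y]$ be the space of words contained in $Y$. We say that $Y$ \textit{splits} $C$ if $x\cap Y\in C$ for all $x\in C$. The splitting sets are closed under intersections and complements, so the minimal non-empty ones partition $X$. We call them the \textit{blocks} of $C$. The code $C$ is the direct sum over its blocks of the codes $C[Y]$, and each $C[Y]$ is self-dual in $\bF^Y$.

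\begin{lemma}\label{lemma:blocks}
Let $C\subseteq \bF^X$ be self-dual.
\begin{enumerate}
\item For $Y\subseteq X$ we have $\dim C[Y]\leq |Y|/2$, with equality only if $Y$ splits $C$.
\item Each block has either two elements or at least eight. In the second case it contains no word of cardinality two.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $C[Y]$ is orthogonal to itself, which gives the inequality. If there is equality then $C[Y]$ is self-dual in $\bF^Y$. For $x\in C$ the vector $x\cap Y$ is orthogonal to $C[Y]$, and hence lies in it. This proves $(a)$.

By $(a)$ a word of cardinality two is a block. Suppose that a block $Y$ with $2d$ elements contains no such word. Then the singletons of $Y$ lie in distinct cosets of $C[Y]$. There are $2^{d-1}$ cosets made of vectors of odd cardinality. So $2d\leq 2^{d-1}$, and $d\geq4$.
\end{proof}

\begin{notation}
Graphs are finite and simple unless we say otherwise. The graph $G$ has $n$ vertices and $m\geq1$ edges. Its edge set is $E$, and $E_v$ is the set of edges at $v$. For $x\in\bF^E$ let $x_v=x\cap E_v$. The \textit{cycle space} $W=W(G)$ consists of the $x$ such that every $|x_v|$ is even. Thus $W^\perp$ is spanned by the vectors $E_v$, and $\dim W=m-n+1$ when $G$ is connected.

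For a drawing $D$ of $G$, let $\crs_D$ be the alternating form on $\bF^E$ whose value on two distinct edges is the parity of their number of crossings.
\end{notation}

A \textit{rotation system} $\rho$ consists of a cyclic permutation $\rho_v$ of each $E_v$. Its \textit{faces} are the closed walks which, on arriving at $v$ along $e$, leave along $\rho_v(e)$. Let $f(\rho)$ be the number of faces. For connected $G$, the genus of $\rho$ is $\frac12(m-n+2-f(\rho))$, and $\g(G)$ is the least genus of a rotation system. See \cite{mt} for these facts.

A symmetric form $A$ on $\bF^E$ \textit{represents} a plane drawing $D$ if $A(e,e')=\crs_D(e,e')$ whenever $e$ and $e'$ have no common vertex. We shall use the following result of Fulek and Kyn\v{c}l \cite[Prop.~9 and Cor.~10]{fk2}:

\smallskip\noindent
\textit{$\eg_0(G)$ is the least rank of a symmetric form representing some plane drawing of $G$, and $2\g_0(G)$ is the least rank of such a form which is alternating.}
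\smallskip

Let us call a form on $W$ \textit{admissible} if it is the restriction of a symmetric form that represents a plane drawing.

\begin{lemma}\label{lemma:admissible}
The least rank of an admissible form is $\eg_0(G)$, and the least rank of an admissible alternating form is $2\g_0(G)$.
\end{lemma}

\begin{proof}
Restriction does not increase rank. So it suffices to show that an admissible $B$ has an extension of the same rank which represents a drawing, and which is alternating if $B$ is.

Let $A$ extend $B$ and represent $D$. Let $P$ be a projection of $\bF^E$ onto $W$ and put $A'(x,y)=B(Px,Py)$. The symmetric form $A+A'$ vanishes on $W\times W$. Hence it is a sum of forms $E_v\otimes E_v$ and $E_v\otimes e+e\otimes E_v$, with $v$ a vertex and $e$ an edge. Those of the first kind vanish on pairs of edges with no common vertex, and so do those of the second kind with $e\in E_v$. If $e\notin E_v$, then pulling $e$ across $v$ adds $E_v\otimes e+e\otimes E_v$ to $\crs_D$. Any self-crossings of $e$ that appear can be smoothed away. So $A'$ represents a plane drawing.
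\end{proof}

\section{from pairings to codes}\label{sec:codes}

In this section $G$ is connected. We shall write $\g_0(G)$ as a minimum over systems of codes, just as $\g(G)$ is a minimum over rotation systems.

A \textit{dart} is an edge with a direction, and $\vec E$ is the set of darts. For $z\in\bF^{\vec E}$, the \textit{view} of $z$ at $v$ is the pair $(a,b)\in\bF^{E_v}\oplus\bF^{E_v}$, where $a_e$ is the value of $z$ on the dart leaving $v$ along $e$ and $b_e$ is its value on the dart entering $v$ along $e$. We let $\bar z\in\bF^E$ be the vector whose value on an edge is the sum of the values of $z$ on its two darts. Thus $\bar z_v=a+b$.

\begin{definition}\label{def:code}
A \textit{local code} at $v$ is a subspace $L_v$ of $\bF^{E_v}\oplus\bF^{E_v}$ of dimension $|E_v|$ such that
\begin{enumerate}
\item $|a|\equiv|b|\pmod 4$ for all $(a,b)\in L_v$;
\item if $(a,a)\in L_v$ then $a=0$ or $a=\one$.
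\end{enumerate}
A \textit{code system} $L$ is a choice of a local code at each vertex. We let $Z(L)$ be the space of $z\in\bF^{\vec E}$ whose view at each $v$ is in $L_v$, and we put
\[
r(L)=m-n+2-\dim Z(L).
\]
\end{definition}

\begin{remark}\label{remark:ordinary}
Applying $(a)$ to two words and their sum shows that any two words are orthogonal. So $L_v$ is self-dual. We call a block with two elements a \textit{corner}, and any other block \textit{long}. By $(a)$ a corner pairs an entering dart with a leaving dart.

We say that $L_v$ is \textit{ordinary} if all its blocks are corners. These corners then define a permutation of $E_v$, and $(b)$ says exactly that this permutation is cyclic. So a rotation system $\rho$ is the same thing as a code system in which every local code is ordinary. In this case the faces form a basis of $Z(\rho)$, and $r(\rho)$ is twice the genus of $\rho$. By Lemma \ref{lemma:blocks}, every local code at a vertex of degree at most three is ordinary.
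\end{remark}

Let $V_v$ be the space of subsets of $E_v$ of even cardinality.

\begin{lemma}\label{lemma:local_forms}
The formula $\phi_v(a+b,y)=b\cdot y$, for $(a,b)\in L_v$ and $y\in V_v$, gives a bijection between the local codes at $v$ and the bilinear forms $\phi_v$ on $V_v$ such that $\phi_v(x,x)\equiv|x|/2\pmod 2$ for all $x$.
\end{lemma}

\begin{proof}
Given $L_v$, the map $(a,b)\mapsto a+b$ takes $L_v$ into $V_v$ with kernel spanned by $(\one,\one)$, so it is onto. Since $\one\cdot y=0$ for $y\in V_v$, the form $\phi_v$ is well defined.

Conversely, given a bilinear form $\phi_v$ and $x\in V_v$, there are exactly two vectors $b$ with $b\cdot y=\phi_v(x,y)$ for all $y\in V_v$. The pairs $(x+b,b)$ form a subspace of dimension $|E_v|$ which satisfies Definition \ref{def:code} $(b)$. These two constructions are inverse to each other. Finally, for $x=a+b\in V_v$ we have
\[
\tfrac12|x|=\tfrac12(|a|-|b|)+|b|-|a\cap b|\equiv\tfrac12(|a|-|b|)+b\cdot x \pmod 2 .
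\]
So Definition \ref{def:code} $(a)$ is equivalent to the condition on $\phi_v(x,x)$.
\end{proof}

For a code system $L$ we define a form on $W$ by
\[
B_L(x,y)=x\cdot y+\sum_v\phi_v(x_v,y_v).
\]
It is alternating because $\sum_v|x_v|/2=|x|$. Given $x\in W$, choose for each $v$ one of the two words $(a^v,b^v)\in L_v$ with $a^v+b^v=x_v$. For an edge $e=uv$ put
\begin{equation}\label{eq:xi}
\xi_e=x_e+b^u_e+b^v_e=a^u_e+b^v_e=a^v_e+b^u_e .
\end{equation}
Then $B_L(x,y)=\xi\cdot y$ for all $y\in W$.

\begin{lemma}\label{lemma:euler}
The rank of $B_L$ is $r(L)$.
\end{lemma}

\begin{proof}
Changing the choice at $v$ adds $E_v$ to $\xi$, and these vectors span $W^\perp$. So $x$ is in the radical of $B_L$ if and only if the choices can be made so that $\xi=0$. By (\ref{eq:xi}), $\xi=0$ means that the words $(a^v,b^v)$ are the views of one element of $\bF^{\vec E}$. Hence the radical is $\{\bar z\mid z\in Z(L)\}$.

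If $z\in Z(L)$ and $\bar z=0$, then each view of $z$ is constant by Definition \ref{def:code} $(b)$. As $G$ is connected, $z$ is $0$ or $\one$. So the radical has dimension $\dim Z(L)-1$.
\end{proof}

\begin{lemma}\label{lemma:intersection}
Let $D$ be a drawing of $G$ on an oriented surface, and let $\rho$ be the rotation system read off at its vertices. For $x,y\in W$, the intersection number modulo $2$ of the homology classes of $x$ and $y$ is $B_\rho(x,y)+\crs_D(x,y)$.
\end{lemma}

\begin{proof}
The orientation identifies the two darts of an edge with its two sides. Take a small disc around each vertex $v$. The word $(a^v,b^v)$ colours the sectors of this disc with $0$ and $1$, and the colour changes exactly across the edges of $x$.

We move $x$ off the vertices without changing its homology class. Near $v$ we use the arcs of the boundary of the disc which lie in sectors of colour $1$. Along an edge $e=uv$ of $x$ we run close to $e$, from its side of colour $1$ at $u$ to its side of colour $1$ at $v$. We cross $e$ once if these sides differ, that is if $\xi_e=1$. An edge $e=uv$ not in $x$ is crossed $b^u_e+b^v_e\equiv\xi_e$ times by the boundary arcs. The only other crossings of the new curves with an edge $e$ are one for each crossing in $D$ of $e$ with an edge of $x$. Summing over $e\in y$ gives $\xi\cdot y+\crs_D(x,y)$.
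\end{proof}

\begin{proposition}\label{prop:minimum}
$\displaystyle 2\g_0(G)=\min_L r(L)$, where $L$ runs over all code systems.
\end{proposition}

\begin{proof}
Let $D$ be a plane drawing with rotation system $\rho$. By Lemma \ref{lemma:intersection}, $\crs_D$ restricts to $B_\rho$ on $W$. The alternating forms representing $D$ are the forms $\crs_D+\sum_v\alpha_v$, where $\alpha_v$ is any alternating form on $\bF^{E_v}$. By Lemma \ref{lemma:local_forms}, the local codes at $v$ are obtained from $\rho_v$ by adding an arbitrary alternating form to $\phi_v$. So the restrictions to $W$ of the alternating forms representing $D$ are exactly the forms $B_L$.

By Lemma \ref{lemma:admissible} every $B_L$ has rank at least $2\g_0(G)$. By the result of \cite{fk2} quoted above, some $B_L$ has rank at most $2\g_0(G)$. Now apply Lemma \ref{lemma:euler}.
\end{proof}

\section{graphs of genus $7k$ and $\bZ_2$-genus at most $3k+2$}\label{sec:examples}

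In this section we prove (\ref{eq:examples}). We begin with a particular labelling of the extended Hamming code. Let $S$ be the shift on $\bF^{\bZ_8}$, so that $(Sa)_i=a_{i-1}$.

\begin{lemma}\label{lemma:hamming}
Let $A\subseteq\bF^{\bZ_8}$ be spanned by
\[
\{0,2,4,7\},\qquad\{0,1,2,3\},\qquad\{0,1,4,5\},\qquad\one .
\]
Then $\dim A=4$, every word of $A$ has cardinality divisible by $4$, and $A\cap SA=\{0,\one\}$. Consequently $A\oplus SA$ is a local code at a vertex of degree eight.
\end{lemma}

\begin{proof}
The generators have cardinalities divisible by $4$ and even pairwise intersections, which gives the second claim.

Identify $\bF^{\bZ_8}$ with $\bF[t]/(t^8+1)$, and put $y=1+t$. Then $y^8=0$ and $S$ is multiplication by $t$. The last three generators are $y^3$, $y^5$, and $y^7$. The first, $1+t^2+t^4+t^7$, has a simple zero at $t=1$. So the generators are independent, and each non-zero word of $A$ has odd order in $y$. If $a$ and $Sa$ are both in $A$ then $ya\in A$. This forces $ya=0$, so $a$ is $0$ or $y^7=\one$.
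\end{proof}

\begin{definition}\label{def:graph}
Let $k\geq1$ and $h=2k+1$. Take the product of a cycle with vertex set $\bZ_{8h}$ and a path with $14k$ vertices. Draw it in the plane as $14k$ concentric \textit{rings} joined by $8h$ \textit{radial paths}. For each $i\in\bZ_{8h}$, continue the $i^{th}$ radial path into the outer face by one more edge, ending at a new vertex $p_i$. Call this plane graph $P'$. Let $P$ be a plane graph obtained from $P'$ by splitting each vertex of degree four into two adjacent vertices of degree three.

We get $G_k$ from $P$, and $G_k'$ from $P'$, by identifying $p_i$ with $p_{i+h}$ for all $i$. This produces $h$ vertices $v_j$, $j\in\bZ_h$, of degree eight. As $h$ is odd, we may label the edges at $v_j$ by $\bZ_8$, giving the edge at $p_i$ the label $i$ modulo $8$.
\end{definition}

The $v_j$ are the only vertices of $G_k$ of degree more than three, and $c(G_k)=1$. The graph $G_k'$ is a minor of $G_k$.

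\begin{lemma}\label{lemma:constructions}
$\g_0(G_k)\leq3k+2$ and $\g(G_k)\leq7k$.
\end{lemma}

\begin{proof}
At every vertex other than the $v_j$ we use the rotation of $P$. Let $f$ be the number of bounded faces of $P$. The identifications remove $7h$ vertices, so Euler's formula for $P$ shows that $G_k$ has
\[
m-n+2=f+1+7h .
\]
With a suitable orientation of the plane, the outer face of $P$ is cut by the vertices $p_i$ into walks $s_i$ from $p_i$ to $p_{i+1}$. The conditions away from the $v_j$ say that $z\in Z(L)$ is constant on each bounded face and on each $s_i$.

Let $w^j\in\bF^{\bZ_8}$ record the values of $z$ on the eight walks $s_i$ with $i\equiv j\pmod h$, indexed by $i$ modulo $8$. The view of $z$ at $v_j$ is then $(w^j,Sw^{j-1})$.

If we put $A\oplus SA$ at each $v_j$, the remaining conditions are that $w^j\in A$ for all $j$. So $\dim Z(L)=f+4h$ and $r(L)=3h+1=6k+4$. Proposition \ref{prop:minimum} gives the first claim.

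If instead we put the ordinary code $\{(a,Sa)\}$ at each $v_j$, the remaining conditions are that all the $w^j$ are equal. So there are $f+8$ faces and $r=7h-7=14k$. This gives the second claim.
\end{proof}

\begin{lemma}\label{lemma:lower}
$\g(G_k')\geq7k$.
\end{lemma}

\begin{proof}
Suppose that $G_k'$ is embedded in an oriented surface of genus $\gamma<7k$. Each connected subgraph inherits a rotation system. By Lemmas \ref{lemma:euler} and \ref{lemma:intersection}, twice its genus is the rank of the intersection form on the cycle space of the subgraph. Disjoint subgraphs have orthogonal cycle spaces, so their genera add up to at most $\gamma$.

Group the rings into $7k$ consecutive pairs. Each pair, with the radial edges between its two rings, is a prism, and these prisms are disjoint. So one of them inherits a rotation system of genus zero. A prism is $3$-connected. By Whitney's uniqueness theorem (see \cite{mt}), the inner ring $R$ of this prism is one of its faces.

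Let $H$ consist of $R$ and the $8h$ radial paths from $R$ out to the vertices $v_j$. A vertex of $R$ has the same three edges in $H$ as in the prism, so $R$ is also a face of $H$. Say that this face runs around $R$ in the decreasing direction; the other case is symmetric.

Any other face of $H$ behaves as follows. It comes down the $i^{th}$ radial path, moves along $R$ from $i$ to $i+1$, and goes up to $v_{i+1}$. It then comes down a radial path whose index is congruent to $i+1$ modulo $h$, and repeats. So it uses at least $h$ of the $8h$ increasing darts of $R$. Hence $H$ has at most $9$ faces. It has $7h$ more edges than vertices, so
\[
2\gamma\geq 7h+2-9=14k,
\]
a contradiction.
\end{proof}

The genus of a minor is at most the genus of the graph, so the last two lemmas give the following theorem.

\begin{theorem}\label{thm:examples}
For every $k\geq1$ we have $\g(G_k)=7k$ and $\g_0(G_k)\leq3k+2$.
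\end{theorem}

\section{the upper bound}\label{sec:upper}

In this section we prove (\ref{eq:upper}). We fix a connected graph $G$ and a code system $L$, and we look for a rotation system with many faces. For a multigraph $\Gamma$, let $\beta(\Gamma)$ be the dimension of its cycle space.

\begin{notation}\label{notation:strands}
Let $\Gamma$ be the multigraph whose vertices are the blocks of all the codes $L_v$ and whose edges are the darts of $G$. A dart from $u$ to $v$ joins the block of $L_u$ containing it to the block of $L_v$ containing it. Then $Z(L)$ is the direct sum of spaces $Z(\Gamma')$, one for each component $\Gamma'$ of $\Gamma$.

A component containing only corners is a cycle. Let $f_0$ be the number of these. In the other components we suppress the corners, which have degree two. The resulting edges will be called \textit{strands}. A strand is a directed walk in $G$ from a long block to a long block, and each $z\in Z(L)$ is constant on it. A \textit{loop} is a strand with both ends in the same block.

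For a long block $Y$, let $\nu(Y)$ be the dimension of the space of words in $Y$ which are unions of pairs of ends of loops. Let $\nu=\sum_Y\nu(Y)$. Finally let $t$ be the number of components of $\Gamma$ with exactly one long block.
\end{notation}

\begin{lemma}\label{lemma:four_sevenths}
$7\dim Z(L)\leq4\beta(\Gamma)+3f_0+3\nu-4t$.
\end{lemma}

\begin{proof}
We treat each component $\Gamma'$ separately. If it contains only corners, then $\dim Z(\Gamma')=\beta(\Gamma')=1$ and it contributes $7$ to both sides.

Otherwise list its long blocks as $Y_1,\dots,Y_q$ so that each one after the first is joined by a strand to an earlier one. Let $b_i$ be the number of strands joining $Y_i$ to earlier blocks, and let $l_i$ be the number of loops at $Y_i$. Then
\[
\beta(\Gamma')=1+\sum_{i}(b_i+l_i-1).
\]
Let $T_i$ be the space of words in $Y_i$ which vanish on the strands to later blocks and agree at the two ends of each loop. Let $Z_i\subseteq Z(\Gamma')$ consist of the elements vanishing on every strand with an end in some $Y_j$, $j>i$. Restriction to $Y_i$ maps $Z_i$ into $T_i$ with kernel $Z_{i-1}$. Hence $\dim Z(\Gamma')\leq\sum_i\dim T_i$. We claim that if $b_i+l_i>0$ then
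\begin{equation}\label{eq:local_bound}
7\dim T_i\leq4(b_i+l_i-1)+3\nu(Y_i).
\end{equation}

\smallskip\noindent\textit{Case $(a)$: $l_i=0$ and $0<b_i<|Y_i|$.} A proper non-empty subset of a block does not split the code. So $\dim T_i\leq(b_i-1)/2$ by Lemma \ref{lemma:blocks} $(a)$.

\smallskip\noindent\textit{Case $(b)$: $l_i=0$ and $b_i=|Y_i|$.} Here $\dim T_i=b_i/2$, and $b_i\geq8$ by Lemma \ref{lemma:blocks} $(b)$. So $7b_i/2\leq4(b_i-1)$.

\smallskip\noindent\textit{Case $(c)$: $l_i>0$.} Restrict $T_i$ to the $b_i$ strands to earlier blocks. The kernel has dimension $\nu(Y_i)$. The two ends of a loop make equal contributions to an inner product, so the image is orthogonal to itself. Thus $\dim T_i\leq\nu(Y_i)+b_i/2$. The pair of ends of a single loop is not a word, so $\nu(Y_i)\leq l_i-1$. Hence $7\dim T_i\leq 3\nu(Y_i)+4(l_i-1)+4b_i$.

\smallskip
This proves (\ref{eq:local_bound}). We can have $b_i+l_i=0$ only for $i=1$, and then $T_1=0$. Summing over $i$ we get
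\[
7\dim Z(\Gamma')\leq4\beta(\Gamma')+3\sum_i\nu(Y_i).
\]
If $q=1$ then $l_1>0$, so (\ref{eq:local_bound}) holds for $i=1$ and we may subtract $4$ from the right hand side.
\end{proof}

\begin{lemma}\label{lemma:faces}
There is a rotation system $\rho$ with $f(\rho)\geq f_0+\nu-t$.
\end{lemma}

\begin{proof}
Where $L_v$ is ordinary we take $\rho_v=L_v$. Let $v$ be any other vertex. Suppose it has $p$ corners and that there are $l$ loops at its blocks. Let $\nu_v$ be the sum of $\nu(Y)$ over its long blocks.

Each corner pairs an entering dart with a leaving dart, and so do the two ends of each loop. These $p+l$ disjoint pairs define a partial injection $\pi$ of $E_v$. Let $\kappa$ be the number of cycles of $\pi$. The pairs span a space $\Lambda$ of dimension $p+l$, and $\dim(\Lambda\cap L_v)=p+\nu_v$.

A cycle of $\pi$ with edge set $a$ gives the vector $(a,a)\in\Lambda$. These vectors span a space $\Omega$ of dimension $\kappa$. By Definition \ref{def:code} $(b)$, the dimension $\epsilon_v$ of $\Omega\cap L_v$ is $1$ if the cycles cover $E_v$ and is $0$ otherwise. Comparing dimensions inside $\Lambda$, we get $p+\nu_v+\kappa-\epsilon_v\leq p+l$, that is
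\[
l-\kappa\geq\nu_v-\epsilon_v .
\]
If $\epsilon_v=1$, then every strand at a long block of $v$ is a loop, so each such block is the only long block of its component. Hence $\sum_v\epsilon_v\leq t$.

A cycle of $\pi$ made only of corners would have $(a,a)\in L_v$. Then $a=\one$ and $L_v$ would be ordinary. So we can delete from each cycle one pair that comes from a loop. What remains of $\pi$ is a union of paths, and we complete it to a cyclic permutation $\rho_v$.

Every corner of $L$ is a corner of $\rho$. So the $f_0$ components made of corners are faces of $\rho$, and so are the $l-\kappa$ loops that we kept at each $v$.
\end{proof}

\begin{lemma}\label{lemma:cycle_rank}
$\beta(\Gamma)\leq m-n+1+c(G)$.
\end{lemma}

\begin{proof}
The cycle space of $\Gamma$ consists of the $z\in\bF^{\vec E}$ which meet each block in an even number of darts. The map $z\mapsto\bar z$ takes it into $W$, which has dimension $m-n+1$.

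Suppose $\bar z=0$, so that $z$ is a function on the edges of $G$. If $L_v$ is ordinary, then $z$ agrees on the two edges of each corner at $v$, and hence is constant on $E_v$. By Remark \ref{remark:ordinary} this applies to every vertex outside $U$. So $z$ is determined by one value for each component of $G-U$ and one for each edge with both ends in $U$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every connected graph $G$,
\[
\g(G)\leq\tfrac73\,\g_0(G)+\tfrac23\,(c(G)-1).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:minimum} choose $L$ with $r(L)=2\g_0(G)$, and take $\rho$ from Lemma \ref{lemma:faces}. The last three lemmas give
\[
7\dim Z(L)\leq4(m-n+1+c(G))+3f(\rho).
\]
Hence
\[
6\g(G)\leq3(m-n+2-f(\rho))\leq7r(L)+4(c(G)-1). \qedhere
\]
\end{proof}

Theorems \ref{thm:examples} and \ref{thm:upper} together give the following corollary.

\begin{corollary}
Let $G$ be a connected graph whose vertices of degree at least four are pairwise non-adjacent and leave a connected graph when deleted. Then $\g(G)\leq\frac73\,\g_0(G)$. The constant $7/3$ cannot be replaced by a smaller one, even if an additive constant is allowed.
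\end{corollary}

\section{amalgamation at two vertices}\label{sec:amalgamation}

In this section we prove (\ref{eq:amalgamation}) and (\ref{eq:euler_amalgamation}). We first find how far the rank of a form can be lowered by changing it at two vertices. The answer will be additive over the two parts of an amalgamation. Graphs need not be connected here.

\begin{notation}
Let $B$ be a symmetric form on a finite dimensional space $W$. For subspaces $X$ and $Y$, let $\rk(X,Y)$ be the rank of $B$ on $X\times Y$. Given subspaces $K$ and $K'$, we put $N=K\cap K'$ and
\[
\mu=\rk(K,K')+2\rk(N,W)-\rk(N,K)-\rk(N,K').
\]
\end{notation}

\begin{lemma}\label{lemma:staircase}
\mbox{}
\begin{enumerate}
\item The rank of $B$ is at least $\mu$.
\item There are symmetric forms $\alpha$ and $\alpha'$, vanishing on $K\times W$ and $K'\times W$ respectively, such that $B+\alpha+\alpha'$ has rank at most $\mu$.
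\item If $B$ is alternating, there are alternating forms $\alpha$ and $\alpha'$, vanishing as in $(b)$, such that $B+\alpha+\alpha'$ has rank at most $\mu+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subspace $X$ let $X^\circ=\{x\in X\mid B(x,N)=0\}$. It has codimension $\rk(X,N)$ in $X$. If $N\subseteq Y$, then every $x\in X$ orthogonal to $Y$ is in $X^\circ$, so
\[
\rk(X^\circ,Y)=\rk(X,Y)-\rk(X,N).
\]
Now suppose that $X$ and $Y$ both contain $N$. Using this identity three times, together with $(X^\circ+N)^\circ=X^\circ$, we get
\begin{align*}
\rk(X^\circ,Y^\circ)&=\rk(X^\circ+N,Y^\circ)=\rk(X^\circ+N,Y)-\rk(N,Y)\\
&=\rk(X^\circ,Y)+\rk(N,N)-\rk(N,Y)\\
&=\rk(X,Y)-\rk(N,X)-\rk(N,Y)+\rk(N,N).
\end{align*}
Apply this to the pairs $(W,W)$ and $(K,K')$ and subtract. With $\sigma=\rk(K^\circ,K'^{\circ})$ we find
\begin{equation}\label{eq:reduction}
\rk(W,W)-\mu=\rk(W^\circ,W^\circ)-\sigma .
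\end{equation}
The right hand side is non-negative, which proves $(a)$.

Adding forms $\alpha$ and $\alpha'$ as in $(b)$ does not change $B$ on $N\times W$ or on $K\times K'$. So it does not change $W^\circ$, $\mu$, or $\sigma$. By (\ref{eq:reduction}) we only have to make the rank on $W^\circ$ at most $\sigma$, or at most $\sigma+1$ in case $(c)$.

We have $K^\circ\cap K'^{\circ}=N^\circ$, so we may write
\[
W^\circ=N^\circ\oplus X\oplus Y\oplus T,\qquad K^\circ=N^\circ\oplus X,\qquad K'^{\circ}=N^\circ\oplus Y .
\]
The form $B$ vanishes on $N^\circ\times W^\circ$ and has rank $\sigma$ on $X\times Y$. For $(b)$, let $Q$ be a space of dimension $\sigma$ with a non-degenerate symmetric form. For $(c)$, let $Q$ have a non-degenerate alternating form and dimension $\sigma$ or $\sigma+1$, whichever is even. There are linear maps from $X$ and $Y$ to $Q$ which reproduce $B$ on $X\times Y$. Extend them by zero on $N^\circ\oplus T$, and let $B^\circ$ be the form on $W^\circ$ pulled back from $Q$. Its rank is at most $\dim Q$.

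On $W^\circ$ the form $B+B^\circ$ vanishes on $N^\circ\times W^\circ$ and on $X\times Y$. Let $\alpha$ be its part on $(Y\oplus T)\times(Y\oplus T)$, and let $\alpha'$ be the rest. Then $\alpha$ vanishes on $K^\circ\times W^\circ$ and $\alpha'$ vanishes on $K'^{\circ}\times W^\circ$. Both are alternating in case $(c)$.

Finally, $W^\circ/K^\circ$ is a subspace of $W/K$. Composing with a projection onto it, we extend $\alpha$ to a form of the same kind on $W$ which vanishes on $K\times W$. We extend $\alpha'$ in the same way. Then $B+\alpha+\alpha'$ restricts to $B^\circ$, as required.
\end{proof}

\begin{theorem}\label{thm:amalgamation}
If $G$ is a $2$-amalgamation of $H_1$ and $H_2$, then
\[
|\g_0(G)-\g_0(H_1)-\g_0(H_2)|\leq1
\]
and
\[
0\leq\eg_0(G)-\eg_0(H_1)-\eg_0(H_2)\leq2 .
\]
\end{theorem}

\begin{proof}
The inequalities $\g_0(G)\leq\g_0(H_1)+\g_0(H_2)+1$ and $\eg_0(G)\leq\eg_0(H_1)+\eg_0(H_2)+2$ are part of \cite[Thm.~2]{fk2}. We prove the lower bounds.

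Let $u$ and $v$ be the common vertices, and let $B$ be any admissible form on $W(G)$. Two closed curves in the plane cross an even number of times.  So $B(x,y)=0$ whenever the edges of $x$ and the edges of $y$ have no vertex in common.

For $i=1,2$ let $W_i=W(H_i)$, and put
\[
K_i=\{x\in W_i\mid x_u=0\},\qquad K_i'=\{x\in W_i\mid x_v=0\},\qquad N_i=K_i\cap K_i' .
\]
Let $\mu_i$ be the number $\mu$ for $(W_i,K_i,K_i')$. The two subgraphs share at most one edge, so $W_1\cap W_2=0$. By the preceding paragraph, $B$ vanishes on
\[
K_1\times K_2',\qquad K_2\times K_1',\qquad N_1\times W_2,\qquad N_2\times W_1 .
\]
Hence for the triple $(W_1\oplus W_2,\,K_1\oplus K_2,\,K_1'\oplus K_2')$, each of the four ranks in the definition of $\mu$ is the sum of the corresponding ranks for $i=1$ and $i=2$. By Lemma \ref{lemma:staircase} $(a)$, the rank of $B$ is at least $\mu_1+\mu_2$.

The restriction of $B$ to $W_i$ is admissible for $H_i$. A symmetric form $\alpha(x,y)$ on $W_i$ which vanishes on $K_i\times W_i$ depends only on $x_u$ and $y_u$. So it extends to a symmetric form supported on pairs of edges at $u$, and adding it preserves admissibility. The same is true at $v$. By Lemmas \ref{lemma:admissible} and \ref{lemma:staircase} we have $\eg_0(H_i)\leq\mu_i$. If $B$ is alternating we also have $2\g_0(H_i)\leq\mu_i+1$.

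Taking $B$ of rank $\eg_0(G)$ gives $\eg_0(G)\geq\eg_0(H_1)+\eg_0(H_2)$. Taking $B$ alternating and of rank $2\g_0(G)$ gives $2\g_0(G)\geq2\g_0(H_1)+2\g_0(H_2)-2$.
\end{proof}

\begin{remark}
The error of one cannot be removed in either direction. Two copies of $K_5$ sharing an edge form a toroidal graph, so here $\g_0(G)=\g_0(H_1)+\g_0(H_2)-1$. On the other hand, $K_5$ is a $2$-amalgamation of two planar graphs, namely an edge and the rest of $K_5$.
\end{remark}

\end{document}
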